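\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\op}{\mathrel{\triangleright}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bi}[1]{\textbf{\textit{#1}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Cohomology of finite monogenic shelves]{A short computation of the cohomology\\ of finite monogenic shelves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20N02, 55N35}
\keywords{Shelves, Laver tables, cyclic racks, rack cohomology}

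\begin{abstract}
Lebed proved that every rack cohomology group of a finite monogenic shelf is isomorphic to the coefficient group, and determined the cocycles and coboundaries of Laver tables and cyclic shelves. We give a short, self-contained proof. A product of translations with smallest image retracts the shelf onto a cyclic rack, and one change of basis then contracts the chain complex onto a single copy of~$\ZZ$ in each degree. Neither Dr\'apal's classification nor spectral sequences are needed. The formulas for the cocycle and coboundary groups are obtained for all finite monogenic shelves.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a set with a binary operation~$\op$, and write $\tau_a(b)=a\op b$. One calls $S$ a \bi{shelf} if every \emph{translation}~$\tau_a$ respects the operation, that is,
\begin{equation}\label{E:SD}
a\op(b\op c)=(a\op b)\op(a\op c),
\end{equation}
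and a \bi{rack} if the translations are also bijective. Our subject is the class of \bi{finite monogenic shelves} (\bi{FMS}): finite shelves with an element that lies in no proper $\op$-closed subset. Dr\'apal's classification of FMS \cite{DraAlg,DraGro} is built on two families.
\begin{enumerate}
\item For $n\ge0$, the \bi{Laver table} $A_n$ is the set $\{1,\ldots,2^n\}$ with its only shelf operation such that $a\op1\equiv a+1 \pmod{2^n}$; see \cite{Laver}. It is generated by~$1$.
\item For $r\ge0$ and $m\ge1$, the \bi{cyclic shelf} $C_{r,m}$ is the set $\{-r,\ldots,m-1\}$ with $a\op b=\theta b$, where $\theta b=b+1$ for $b\ne m-1$, and $\theta(m-1)=0$. It is generated by~$-r$. The shelves $C_{0,m}$ are the \emph{cyclic racks}.
\end{enumerate}

The \bi{rack cohomology} of a shelf~$S$ with coefficients in an abelian group~$A$ (see \cite{FRS,CJKLS}) comes from the groups $C^k(S,A)$ of maps $S^k\to A$, $k\ge 0$, with the differential
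\begin{align}
(d\phi)(a_1,\ldots,a_{k+1})=\sum_{i=1}^k(-1)^{i-1}\big(&\phi(a_1,\ldots,a_{i-1},a_i\op a_{i+1},\ldots,a_i\op a_{k+1})\label{E:d}\\
&-\phi(a_1,\ldots,a_{i-1},a_{i+1},\ldots,a_{k+1})\big).\notag
\end{align}
As usual, $Z^k$, $B^k$ and $H^k$ stand for cocycles, coboundaries and cohomology.

Etingof and Gra\~na \cite{EG} found the rational cohomology of finite racks, and Dehornoy and Lebed \cite{DL} treated Laver tables in degrees at most~$3$. The \bi{cohomology of all FMS} was computed by Lebed \cite{Leb}. Her proof has two parts. She passes from an FMS to a cyclic rack by means of retracts, a reduction procedure, and Dr\'apal's classification. She then handles cyclic shelves by finding tuples that determine a cocycle, constructing as many cocycles, showing that the evaluation matrix is invertible, and identifying the coboundaries. Two later papers give other approaches to special cases. Crans, Mukherjee and Przytycki \cite{CMP} compute the homology of shelves having a constant translation, Laver tables among them, with a single homotopy. Lebed and Szymik \cite{LS} compute the homology of all permutation racks, cyclic racks among them. They use simplicial resolutions, a spectral sequence, and the Betti numbers from~\cite{EG}.

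Here both parts of the proof are replaced by direct arguments. In Section~\ref{S:Retract} we retract an FMS onto a cyclic rack without any classification. In Section~\ref{S:Cyclic} we contract the chain complex of a cyclic shelf, using the two identities~\eqref{E:uv}. A rank count in Section~\ref{S:FMS} finishes the proof of the following result.

\begin{theoremA}
Let $S$ be a finite monogenic shelf, $A$ an abelian group, and $k\ge0$. Then
\begin{enumerate}
\item $H^k(S,A)\cong A$;
\item $B^k(S,A)\cong A^{P_k(|S|)}$, where $\displaystyle P_k(x)=\frac{x^k-x^{k\bmod 2}}{x+1}$;
\item $Z^k(S,A)\cong H^k(S,A)\oplus B^k(S,A)$.
\end{enumerate}
\end{theoremA}

This is Theorem~A of \cite{Leb}, where Points 2 and 3 are stated for Laver tables and cyclic shelves only. Our isomorphisms in Points 1 and 3 are explicit. Section~\ref{S:Explicit}, which is not needed for Theorem~A, makes Point~2 explicit for the two basic families.

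Several ingredients come from earlier work. The triviality of the action of translations on cohomology is used in \cite{EG,Leb}, and the idea of retracting a finite shelf onto a rack is due to Lebed \cite[Section~3]{Leb}. The special role of adjacent entries $(b+1,b)$, the cocycles~$\phi_k$ below, and the sums that we write as evaluation on~$c_k$ all appear in \cite[Section~4]{Leb}. The recursion~\eqref{E:Rec} and the first identity in~\eqref{E:uv} are in \cite[Section~1]{LS}, as is a degree~$2$ operator related to our multiplication by~$z$. What we add is the basis of Lemma~\ref{L:Basis}, in which the contraction is visible, and the observation that the classification of FMS can be bypassed. Everything we use is proved below.

\section{Retracts of finite monogenic shelves}\label{S:Retract}

For a shelf~$S$, let $W=W(S)$ be the free associative ring on the letters $[a]$, $a\in S$. Its degree~$k$ part $W_k$ has as a basis the \emph{words} $[a_1]\cdots[a_k]$. The empty word~$\varnothing$ is the unit. We identify $C^k(S,A)$ with $\Hom(W_k,A)$. Then $d\phi=\phi\circ\partial$ for a differential~$\partial$ of degree~$-1$ on~$W$. Shelf morphisms act on words letter by letter, and so give chain maps. Separating the term $i=1$ in~\eqref{E:d}, we get
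\begin{equation}\label{E:Rec}
\partial\varnothing=0,\qquad \partial([a]w)=\tau_aw-w-[a]\,\partial w\qquad(a\in S,\ w\in W).
\end{equation}

Let $T$ be the monoid generated by the translations of~$S$. By~\eqref{E:SD}, it consists of shelf endomorphisms.

\begin{lemma}\label{L:Retract}
If $S$ is an FMS, then there is an idempotent $t\in T$ whose image is a cyclic rack.
\end{lemma}

\begin{proof}
Choose $t\in T$ with $|t(S)|$ minimal. Since $T$ is finite, some positive power of~$t$ is idempotent, and we replace $t$ by this power. The sub-shelf $R=t(S)$ is generated by the image~$g$ of a generator of~$S$.

For $a\in R$ we have $\tau_a(R)\subseteq R$, and $|\tau_a(R)|=|\tau_at(S)|\ge|R|$ by minimality. So $\tau_a$ restricts to a permutation $\sigma_a$ of~$R$, and \eqref{E:SD} gives $\sigma_{a\op b}=\sigma_a\sigma_b\sigma_a^{-1}$ for $a,b\in R$. Thus the set $\{a\in R\mid\sigma_a=\sigma_g\}$ is $\op$-closed. It contains~$g$, so it equals~$R$; that is, $a\op b=\sigma_g(b)$ throughout~$R$. The $\sigma_g$-orbit of~$g$ is then $\op$-closed too, and equals~$R$. Hence $R\cong C_{0,m}$ with $m=|R|$.
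\end{proof}

The second paragraph contains the well-known fact that a finite monogenic rack is cyclic.

\begin{proposition}\label{P:Retract}
With $t$ as above and $R=t(S)$, the map $t\colon W(S)\to W(R)$ and the inclusion $W(R)\to W(S)$ are mutually inverse chain homotopy equivalences.
\end{proposition}

\begin{proof}
Formula~\eqref{E:Rec} says that $w\mapsto[a]w$ is a homotopy between $\tau_a$ and~$\Id$. So the product of translations~$t$ is homotopic to the identity of $W(S)$. Being idempotent, it restricts to the identity of $W(R)$.
\end{proof}

\section{Cohomology of cyclic shelves}\label{S:Cyclic}

In this section $S=C_{r,m}$, so that every translation equals~$\theta$. For $b\in S$, put
\[
u_b=[\theta b][b]\in W_2,\qquad v_b=[\theta b]-[b]\in W_1,\qquad\text{and}\qquad z=u_0+\cdots+u_{m-1}.
\]

\begin{lemma}\label{L:uv}
For all $b\in S$ and $w\in W$, one has
\begin{equation}\label{E:uv}
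\partial(v_bw)=-v_b\,\partial w,\qquad\partial(u_bw)=v_bw+u_b\,\partial w.
\end{equation}
In particular, $\partial(zw)=z\,\partial w$.
\end{lemma}

\begin{proof}
The first identity is the difference of two instances of~\eqref{E:Rec}. For the second, apply \eqref{E:Rec} twice:
\[
\partial(u_bw)=[\theta b]\,\theta w-[b]w-[\theta b]\big(\theta w-w-[b]\,\partial w\big)=v_bw+u_b\,\partial w.
\]
The last claim follows since $v_0+\cdots+v_{m-1}=0$.
\end{proof}

Put $J=S\setminus\{m-1\}$, and define $c_k\in W_k$ by $c_{2s}=z^s$ and $c_{2s+1}=z^s[0]$. By Lemma~\ref{L:uv}, the $c_k$ are cycles.

\begin{lemma}\label{L:Basis}
The following elements form a basis of the abelian group~$W$:
\[
c_k\quad(k\ge0),\qquad\qquad z^su_bw,\quad z^sv_bw\quad(s\ge0,\ b\in J,\ w\text{ a word}).
\]
\end{lemma}

\begin{proof}
The $v_b$, $b\in J$, are the differences of consecutive letters. Together with any one letter, they form a basis of~$W_1$. Taking this letter to be $[0]$ settles degree~$1$, and degree~$0$ is clear.

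In the summand $W_1[a]$ of $W_2=\bigoplus_{a\in S}W_1[a]$, take the letter $[\theta a]$ instead. This shows that the $v_b[a]$ and the $u_a$, with $a\in S$ and $b\in J$, form a basis of~$W_2$. In this basis we may replace $u_{m-1}$ by~$z$. Multiplying on the right by words, we obtain for $k\ge2$
\[
W_k=zW_{k-2}\ \oplus\ \bigoplus_{b\in J}\big(u_bW_{k-2}\oplus v_bW_{k-1}\big).
\]
Left multiplication by $z$, $u_b$ or $v_b$ is injective, so induction on~$k$ concludes.
\end{proof}

Let $\phi_k\colon W_k\to\ZZ$ be the coefficient of~$c_k$ in this basis. Explicitly,
\begin{equation}\label{E:phi}
\phi_k([b_1]\cdots[b_k])=\begin{cases}1&\text{if $b_i=m-1$ for all even $i$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
Indeed, the right-hand side takes the value~$1$ on~$c_k$. It kills $z^su_bw$ because $b\ne m-1$ occupies an even position, and it kills $z^sv_bw$ because it ignores the odd positions.

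Denote by $E$ the complex with $E_k=\ZZ$ for all $k\ge0$ and with zero differential.

\begin{proposition}\label{P:Cyclic}
The maps $\phi_k\colon W_k\to E_k$ and $E_k\to W_k$, $1\mapsto c_k$, are mutually inverse chain homotopy equivalences between $W(C_{r,m})$ and~$E$.
\end{proposition}

\begin{proof}
Define $h\colon W\to W$ on the basis of Lemma~\ref{L:Basis} by
\[
h(c_k)=0,\qquad h(z^su_bw)=0,\qquad h(z^sv_bw)=z^su_bw.
\]
By Lemma~\ref{L:uv},
\begin{align*}
(\partial h+h\partial)(z^su_bw)&=h(z^sv_bw+z^su_b\,\partial w)=z^su_bw,\\
(\partial h+h\partial)(z^sv_bw)&=(z^sv_bw+z^su_b\,\partial w)-z^su_b\,\partial w=z^sv_bw,
\end{align*}
while $(\partial h+h\partial)(c_k)=0$. So $\Id-(\partial h+h\partial)$ is the projection $w\mapsto\phi_k(w)c_k$ in each degree~$k$. This projection is therefore a chain map homotopic to~$\Id$, and its image is a copy of~$E$.
\end{proof}

\section{Cohomology of finite monogenic shelves}\label{S:FMS}

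Let $S$ be an FMS. Take $t$ from Lemma~\ref{L:Retract} and identify $t(S)$ with $C_{0,m}$, so that the cycles $c_k$ lie in $W=W(S)$. By Propositions \ref{P:Retract} and~\ref{P:Cyclic}, the maps $\phi_k\circ t$ and $1\mapsto c_k$ are mutually inverse chain homotopy equivalences between $W$ and~$E$.

\begin{proof}[Proof of Theorem A]
Applying $\Hom(-,A)$, we get mutually inverse isomorphisms
\begin{equation}\label{E:Iso}
H^k(S,A)\cong A,\qquad[\phi]\mapsto\phi(c_k),\qquad\alpha\mapsto[(\phi_k\circ t)\,\alpha].
\end{equation}
This is Point~1. The homomorphism $A\to Z^k(S,A)$, $\alpha\mapsto(\phi_k\circ t)\,\alpha$, splits the projection of $Z^k(S,A)$ onto $H^k(S,A)$, which gives Point~3.

For Point~2, let $p_k$ be the rank of the free abelian group $D_k=\partial W_k$. The homology of~$W$ is $\ZZ$ in each degree, so there are exact sequences
\[
0\longrightarrow\ZZ\longrightarrow W_k/D_{k+1}\overset{\partial}{\longrightarrow}D_k\longrightarrow0.
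\]
Thus $W_k/D_{k+1}$ is free of rank $p_k+1$. This has two consequences. First, $p_k+p_{k+1}=|S|^k-1$. Since $P_k(x)+P_{k+1}(x)=x^k-1$ and $p_0=0=P_0$, it follows that $p_k=P_k(|S|)$. Second, $D_{k+1}$ is a direct summand of~$W_k$, so every homomorphism $D_{k+1}\to A$ extends to~$W_k$. The coboundaries of degree~$k$ are therefore exactly the maps $\psi\circ\partial$ with $\psi\in\Hom(D_k,A)$, and
\begin{equation}\label{E:B}
B^k(S,A)\cong\Hom(D_k,A)\cong A^{P_k(|S|)}.\qedhere
\end{equation}
\end{proof}

\begin{remark}
The constant cocycle~$1$ takes the value $m^{\lfloor k/2\rfloor}$ on~$c_k$. By~\eqref{E:Iso}, its class is $m^{\lfloor k/2\rfloor}$ times a generator of $H^k(S,\ZZ)$. For cyclic racks this was shown in \cite[Section~4]{Leb}.
\end{remark}

\begin{remark}
The method of Section~\ref{S:Cyclic} also applies to a \emph{permutation rack}, that is, a non-empty set~$S$ with $a\op b=\theta b$ for a permutation~$\theta$. Let $J$ be $S$ with one point removed from each finite orbit. Pick a point $x_\OO$ in each orbit~$\OO$, and let $x$ be one of these points. Put $y_\OO=[x_\OO]-[x]$ when $x_\OO\neq x$, and $z_\OO=\sum_{b\in\OO}u_b$ when $\OO$ is finite. The $y_\OO$ and the $v_b$, $b\in J$, together with any one letter, form a basis of~$W_1$. The proof of Lemma~\ref{L:Basis} then gives
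\[
W=\ZZ\varnothing\oplus\ZZ[x]\oplus\bigoplus_{x_\OO\ne x}y_\OO W\oplus\bigoplus_{\OO\text{ finite}}z_\OO W\oplus\bigoplus_{b\in J}(u_bW\oplus v_bW).
\]
As in Lemma~\ref{L:uv}, each $y_\OO W$ and each $z_\OO W$ is a sub-complex isomorphic to~$W$ shifted by one or two degrees, respectively, and each $u_bW\oplus v_bW$ is a contractible sub-complex. By induction, the homology of~$W$ is free. If there are $\rho<\infty$ orbits, $\rho'$ of them finite, its ranks satisfy $\beta_0=1$, $\beta_1=\rho$ and $\beta_k=(\rho-1)\beta_{k-1}+\rho'\beta_{k-2}$. This is \cite[Theorem~E]{LS}.
\end{remark}

\section{Cocycles of cyclic shelves and Laver tables}\label{S:Explicit}

We end by making Point~2 of Theorem~A explicit for the two basic families. Both index sets below are counted by the identity
\[
P_k(x)=\sum_{0\le 2s\le k-2}(x-1)\,x^{k-2-2s}.
\]

Take first $S=C_{r,m}$, with the notation of Section~\ref{S:Cyclic}. Let $U_k$ be the set of basis elements $z^su_bw$ of degree~$k$. It has $P_k(r+m)$ elements.

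\begin{theorem}
Evaluation on $\{c_k\}\cup U_k$ is an isomorphism $Z^k(C_{r,m},A)\to A\oplus A^{U_k}$. It restricts to an isomorphism $B^k(C_{r,m},A)\to A^{U_k}$.
\end{theorem}

\begin{proof}
Since $\partial(z^su_bw)-z^sv_bw=z^su_b\,\partial w$ is a combination of elements $z^su_bw'$, Lemma~\ref{L:Basis} shows that $c_k$, $U_k$ and $\partial U_{k+1}$ together form a basis of~$W_k$. The same statement in degree $k+1$ shows that $\partial U_{k+1}$ spans $\partial W_{k+1}$. So a cocycle is a linear map vanishing on $\partial U_{k+1}$, with arbitrary values on the rest of the basis. By Proposition~\ref{P:Cyclic}, it is a coboundary if and only if it vanishes on~$c_k$.
\end{proof}

Now take $S=A_n$ with $n\ge1$, and put $N=2^n-1$. The endomorphism $\tau_{2^n}$ fixes the generator~$1$, so it is the identity, and $\{2^n\}$ is a sub-shelf. The endomorphism $\tau_N$ sends $1$ to~$2^n$, so it is constant. We may thus take $t=\tau_N$ and $m=1$ in~\eqref{E:Iso}, and the cohomology classes are represented by the constant maps.

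Let $Y_k$ be the set of words of length $k-1$ of the form $[N]^{2s}[a]w$ with $a\ne N$. It has $P_k(2^n)$ elements. Write $\delta_y$ for the indicator function of a word~$y$. We recover the basis given in \cite[Section~5]{Leb}.

\begin{theorem}
The map $A^{Y_k}\to B^k(A_n,A)$, $(\alpha_y)\mapsto\sum_{y}(d\delta_y)\,\alpha_y$, is an isomorphism.
\end{theorem}

\begin{proof}
By~\eqref{E:B}, it suffices to treat $A=\ZZ$. If the coefficients of a homogeneous chain~$x$ add up to zero, then $\tau_Nx=0$. Hence \eqref{E:Rec} gives $\partial([N]x)=-x-[N]\partial x$ and, applied twice, $\partial([N]^2x)=[N]^2\partial x$. For $y=[N]^{2s}[a]w\in Y_k$, take $x=[a]w-[N]^{k-1-2s}$. Then
\[
\partial\big([N]y-[N]^k\big)=[N]^{2s}\partial([N]x)=-y+[N]^{k-1}-[N]^{2s+1}\partial x,
\]
and the last two terms involve only words beginning with $[N]^{2s+1}$. So, when $Y_k$ is ordered by~$s$, the matrix of values of the coboundaries $d\delta_{y'}$ on the chains $[N]y-[N]^k$ is triangular with $-1$ on the diagonal. Evaluation on these chains is therefore a surjection $B^k(A_n,\ZZ)\to\ZZ^{Y_k}$ which sends the $d\delta_{y'}$ to a basis. By Theorem~A, both groups are free of the same finite rank, so this surjection is an isomorphism.
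\end{proof}

\end{document}
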